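\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}

\title[The $L^1$--bound for indefinite Sturm-Liouville operators]
{An elementary proof of the spectral bound for indefinite Sturm-Liouville
operators with $L^1$--potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Behrndt, Schmitz and Trunk showed that for real $q\in L^1(\mathbb R)$ the
non-real eigenvalues $\lambda$ of
$$A=\sgn(\cdot)\bigl(-\tfrac{d^2}{dx^2}+q\bigr)$$
obey $|\lambda|\leq\|q\|_{L^1}^2$. We give a short proof by calculus, which
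needs neither a Green's function nor the asymptotics of solutions. It yields the
stronger estimate
$$|\lambda|\leq\|q_-\|_{L^1}^2,$$
where $q_-$ is the negative part of $q$. Hence the same argument also proves
their second theorem, with $1$ in place of the constants $24\sqrt3$ and
$24\sqrt3+18$.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the size of the non-real eigenvalues of the operator
\begin{equation*}
\begin{split}
 Af &= \sgn(\cdot)\bigl(-f''+qf\bigr),\\
 \operatorname{dom} A&=\bigl\{f\in L^2(\mathbb R): f,f'\in AC(\mathbb R),\
 -f''+qf\in L^2(\mathbb R)\bigr\}.
\end{split}
\end{equation*}
Here $q\in L^1(\mathbb R)$ is a real potential with positive and negative parts
$q_\pm=\max\{0,\pm q\}$, and we write $AC(\mathbb R)$ for the functions that are
absolutely continuous on every compact interval. Since the weight changes its
sign, $A$ is self-adjoint only in a Krein space sense. Besides its essential
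spectrum $\mathbb R$ it may have pairs of complex conjugate eigenvalues; see
\cite{BP10,KT09}.

For regular problems, a priori estimates of such eigenvalues were found in
\cite{BCPQ14,QC14}. On the real line, bounded potentials were treated in
\cite{BPT13}. For integrable potentials the basic result is the following theorem
of Behrndt, Schmitz and Trunk \cite[Theorem~1.2]{BST18}, and our purpose is to
give a simpler proof of it.

\begin{theorem}\label{thm1}
If $q\in L^1(\mathbb R)$ is real and $\lambda\in\mathbb C\setminus\mathbb R$ is
an eigenvalue of $A$, then
\begin{equation}\label{bound1}
 |\lambda|\leq\|q\|_{L^1}^2.
\end{equation}
\end{theorem}

The proof in \cite{BST18} follows the Birman-Schwinger method of \cite{AAD01}.
The resolvent of the unperturbed operator is constructed in $L^1(\mathbb R)$, its
kernel is estimated, and the asymptotics of solutions are used to place the
eigenfunctions in $L^1(\mathbb R)$. By a finer analysis of the same kernel, Cuenin
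and Ibrogimov \cite[Theorem~1]{CI21} obtained
$2|\lambda|^2\leq(|\lambda|+|\operatorname{Re}\lambda|)\|q\|_{L^1}^2$, which is
sharp in the class of complex potentials; we do not reprove this refinement. A
second, separate argument in \cite[Theorem~1.3]{BST18} gives
\begin{equation}\label{old}
 |\operatorname{Im}\lambda|\leq 24\sqrt3\,\|q_-\|_{L^1}^2
 \quad\text{and}\quad
 |\lambda|\leq\bigl(24\sqrt3+18\bigr)\|q_-\|_{L^1}^2.
\end{equation}
For other classes of coefficients we refer to \cite{BST19,P23,S21}.

Our proof does not see the positive part of $q$. It leads directly to the next
theorem, which contains both \eqref{bound1} and \eqref{old} and which, to our
knowledge, is new.

\begin{theorem}\label{thm2}
If $q\in L^1(\mathbb R)$ is real and $\lambda\in\mathbb C\setminus\mathbb R$ is
an eigenvalue of $A$, then
\begin{equation}\label{bound2}
 |\lambda|\leq\|q_-\|_{L^1}^2.
\end{equation}
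\end{theorem}

Both theorems are proved in Section~\ref{sec2}. We attach a real function $W$ to
an eigenfunction $f$ and read off the bound at a point where $W$ is minimal on a
half-line. Apart from calculus, only the uniqueness theorem for linear
differential equations is used. Two ideas are borrowed. The function $U$ below,
and the identity obtained by multiplying the equation by $\overline f$, are the
starting point in \cite{BCPQ14,QC14} and \cite[Lemma~3.1]{BST18}, where that
identity is then integrated against an auxiliary function. Absorbing a potential
into a quasi-derivative $f'+cf$ by means of a primitive $c$ is a standard device
for singular potentials; see \cite{SS99}.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec2}

Throughout this section $\lambda$ is a non-real eigenvalue of $A$ with
eigenfunction $f$. Thus $0\neq f\in L^2(\mathbb R)$ and, almost everywhere,
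\begin{equation}\label{ode}
 f''=\bigl(q-\lambda\sgn(\cdot)\bigr)f.
\end{equation}
The only preparation is a well-known fact, which we prove for completeness.

\begin{lemma}\label{decay}
Both $f(x)$ and $f'(x)$ tend to zero as $x\to\pm\infty$.
\end{lemma}

\begin{proof}
Let $I=[n,n+1]$ and $M=\max_I|f|$. Every $h\in AC(\mathbb R)$ satisfies
$\max_I|h|\leq|\int_I h|+\int_I|h'|$. For $h=f'$ this and \eqref{ode} give
$\max_I|f'|\leq CM$ with $C=2+\|q\|_{L^1}+|\lambda|$. For $h=f^2$ we then get
$M^2\leq(1+2C)M\int_I|f|$. Hence $M\leq(1+2C)\|f\|_{L^2(I)}$, and the right-hand
side tends to zero as $n\to\pm\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Put $Q=\|q_-\|_{L^1}$ and
\begin{equation*}
 c(x)=\int_{-\infty}^x q_-(t)\,\mathrm dt-\frac Q2,\qquad
 U(x)=\int_x^\infty\sgn(t)|f(t)|^2\,\mathrm dt,
\end{equation*}
so that $|c|\leq Q/2$ and $q+c'=q_+$. Consider
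\begin{equation}\label{defW}
 W=\lambda U-(f'+cf)\overline f\in AC(\mathbb R).
\end{equation}
When we differentiate and insert \eqref{ode}, the terms containing $\lambda$
cancel:
\begin{equation}\label{derW}
\begin{split}
 W'&=-|f'|^2-2c\operatorname{Re}\bigl(f'\overline f\bigr)-q_+|f|^2\\
   &=|cf|^2-|f'+cf|^2-q_+|f|^2\qquad\text{almost everywhere.}
\end{split}
\end{equation}
Thus $W'$ is real, and $W(+\infty)=0$ by Lemma~\ref{decay}, so $W$ is real. In
particular $W(-\infty)=\lambda U(-\infty)$ is real. As $\lambda\notin\mathbb R$,
this forces $U(-\infty)=0$, that is,
$\int_{-\infty}^0|f|^2=\int_0^\infty|f|^2$.

We may assume that $W(0)\leq0$. Indeed, replacing $q(x)$, $f(x)$, $\lambda$ by
$q(-x)$, $f(-x)$, $-\lambda$ preserves \eqref{ode} and turns $c(x)$ into
$-c(-x)$. The numbers $Q$, $U(0)$ and $f(0)$ stay the same, while $\lambda$,
$f'(0)$ and $c(0)$ change sign. Hence $W(0)$ changes sign.

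Since $W(0)\leq 0=W(+\infty)$, the restriction of $W$ to $[0,\infty)$ attains its
minimum at some point $x_0$, and we have
\begin{equation}\label{min}
 W\leq0\quad\text{and}\quad|f'+cf|\leq|cf|\qquad\text{at }x_0.
\end{equation}
For if the second inequality failed at $x_0$, it would fail near $x_0$ by
continuity, and by \eqref{derW} $W$ would decrease strictly just to the right of
$x_0$.

Next, the function $F=Q^2U+W-\frac Q2|f|^2$ is non-negative on $[0,\infty)$. In
fact, $F(+\infty)=0$, and \eqref{derW} together with $|2c+Q|\leq2Q$ shows that
\begin{equation*}
 F'\leq-Q^2|f|^2-|f'|^2-(2c+Q)\operatorname{Re}\bigl(f'\overline f\bigr)
 \leq-\bigl(|f'|-Q|f|\bigr)^2\leq0
\end{equation*}
almost everywhere on $(0,\infty)$. Now \eqref{defW}, \eqref{min} and
$F(x_0)\geq0$ give
\begin{equation*}
 |\lambda|\,U=\bigl|W+(f'+cf)\overline f\bigr|
 \leq-W+\frac Q2|f|^2\leq Q^2U\qquad\text{at }x_0.
\end{equation*}
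Finally $U(x_0)=\int_{x_0}^\infty|f|^2>0$, because a non-trivial solution of
\eqref{ode} cannot vanish on an interval. Therefore
$|\lambda|\leq Q^2=\|q_-\|_{L^1}^2\leq\|q\|_{L^1}^2$.
\end{proof}

\begin{remark}
We do not claim that the constant $1$ in \eqref{bound2} is optimal, but no
constant below $\frac12$ is possible. Let $q=-\frac1{2\varepsilon}$ on
$[-\varepsilon,\varepsilon]$ and $q=0$ elsewhere, so that $\|q_-\|_{L^1}=1$. For
$k$ in the open first quadrant, $\lambda=k^2$ is an eigenvalue exactly when the
solution $u$ of \eqref{ode} with $u(-\varepsilon)=1$, $u'(-\varepsilon)=k$
satisfies $u'(\varepsilon)-iku(\varepsilon)=0$. The left-hand side is analytic in
$k$ and converges locally uniformly to $(k-1)-ik$ as $\varepsilon\to0$. The limit
vanishes at $k=\frac{1+i}2$, so by Hurwitz's theorem there are eigenvalues
converging to $\frac i2$.
\end{remark}

\end{document}
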